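# Higher-Order Superposition without Fluid Rules, Flex–Flex Unification or Extensionality Axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The λ-superposition calculus owes its completeness to three explosive features: unification of flex–flex pairs, the extensionality axiom, and "fluid" superposition below applied variables. The first two have recently been mitigated, but the third has remained. We give a superposition calculus for extensional higher-order logic with Booleans that has none of the three, and prove it sound and refutationally complete for Henkin semantics. Its superposition rule is the first-order one, with first-order unification and a first-order term order. The calculus has a redundancy criterion and coincides with standard superposition on first-order clauses.

## 1. Introduction

### Known results

Bentkamp, Blanchette, Tourret, Vukmirović and Waldmann [1] extended superposition [9] to λ-terms, and Booleans were added in [2]. Bentkamp, Blanchette, Hetzenberger and Waldmann [3] identify the three most problematic features of these calculi:

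- They enumerate unifiers of flex–flex pairs, which Huet's preunification avoids.
- They contain the functional extensionality axiom.
- They need fluid superposition, which rewrites inside an unknown context below an applied variable.

The strongest previous result is the *optimistic* calculus of [3], which addresses the first two features. It delays unification and has a more targeted extensionality rule. It keeps fluid superposition, adds a fluid variant of the extensionality rule, and still uses an axiom about the extensionality witness.

Combinatory superposition [4] uses first-order unification. It needs narrowing with combinator axioms, a rule for superposition below applied variables, and the extensionality axiom.

The higher-order modes of Vampire [5] and E [6] give up completeness. They apply extensionality to functions that meet during unification, and [1, §5] reports that this does not suffice in λ-superposition. Complete calculi without extensionality axioms exist for unordered paramodulation [7] and for tableaux [8], but they lack the order restrictions and the redundancy criterion of superposition.

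### The new result

**Theorem.** *For every term order, selection function and blocking function, a fair derivation in the calculus of Section 3 from a countable set of higher-order clauses is a refutation if and only if that set has no Henkin model.*

The calculus has the following properties, which can be read off its rules.

1. **No fluid rules.** Superposition uses first-order most general unifiers. It never rewrites at or below an applied variable, or below a binder.
2. **No flex–flex unification.** The only higher-order unification is Huet's preunification. A flex–flex constraint never causes an instantiation.
3. **No axioms.** Apart from clausifying equations, extensionality is applied only to pairs of terms recorded in the constraints of a derived empty clause.
4. **Redundancy.** Bodies of constrained clauses can be simplified by tautology deletion, and by subsumption and demodulation with unconstrained clauses.
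5. **Gracefulness.** On first-order clauses, the inferences and the redundancy criterion are the standard ones.

To my knowledge, this is the first complete superposition calculus for higher-order logic with λ-terms that needs no rule for rewriting below applied variables. The result is theoretical, and Section 6 states its limits.

### Method

We replace applied variables, and arguments of functional or Boolean type, by first-order variables. Constraints record the replacements. Two arguments justify postponing these constraints.

First, when a derivation forces an applied variable to take a rigid value, we instantiate the *clause in which that variable originated*. A minimal counterexample then needs no further instantiation. This replaces fluid superposition.

Second, which functions are equal depends on the model, and the model depends on which functions are equal. We break this circle by fixing in advance a maximal *compatibility* relation on terms, which need not be transitive. A term may then have several values in the first-order model. The possible-values method of Takahashi and Prawitz [14], in the form given by Brown and Smolka [8], turns these values into a Henkin model.

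Other ingredients are borrowed as follows. Abstraction comes from hierarchic superposition [11], and postponed constraints from Huet [13]. The restriction to irreducible instances comes from basic superposition [10], and the instantiation of premises from Inst-Gen [12]. Witnesses with parameters follow [3, 16].

## 2. Logic

The base types are the Boolean type o and countably many *individual* types. The *higher* types are o and the function types.

Terms are simply typed λ-terms modulo αβη, represented in η-long β-normal form. They are built from countably many uninterpreted constants and the logical constants ⊥, ⇒ and equality at every type. We define ⊤ as ⊥ ⇒ ⊥, and ∀x.φ as (λx.φ) = (λx.⊤).

A *higher-order clause* is a disjunction of signed formulas φ⁺ ("φ is true") and φ⁻ ("φ is false"). Free variables are universally quantified. In a Henkin model, D_o = {0,1}, each function type denotes a set of functions, every term has a denotation, and the logical constants have their standard meanings. Choice is not assumed.

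**Witnesses.** For F, G : τ → υ, the calculus may introduce a *witness* d⟨F,G⟩ : τ. Its *parameters* F and G may contain free variables, but no variable bound outside them. The input contains no witnesses.

In any Henkin model we can choose elements δ(f,g) such that distinct functions f and g differ at δ(f,g). Using δ, we interpret a witness as if it were a free variable. This is possible because of the restriction on parameters.

A *symbol* is an uninterpreted constant or one of the d's, of which there is one for each τ and υ. We count the parameters of d as its first two arguments. A term is *flex* if its head is a free variable, and *rigid* otherwise. A substitution is *closed* if its values are closed terms.

**Bindings.** A *binding* for a variable y is a term

λx̄. h (y₁ x̄) … (yₘ x̄)

of the type of y, with a body of base type. The head h is one of the x̄ (a *projection*), or a constant or d⟨u,w⟩ (an *imitation*). The variables yⱼ, u and w are fresh. The *size* of a term is the number of head occurrences in it, including those in parameters.

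**Lemma 1.** *Let ρ be closed, and let β be the binding with the same head as yρ. Then ρ extends to the fresh variables so that βρ = yρ and their values have total size size(yρ) − 1.*

*Proof.* If yρ = λx̄. h s₁ … sₘ, map yⱼ to λx̄.sⱼ. If h = d⟨F,G⟩, also map u and w to the closed terms F and G. ∎

**Preunification.** Huet's procedure [13] decomposes equations with the same rigid head and fails on different rigid heads. To a flex–rigid equation it applies a projection or the imitation of the rigid head. When only flex–flex equations remain, the composition of the bindings applied is a *preunifier*. We use two standard facts.

- **(H1)** Fix a closed term c_b for each base type b. The substitution κ that maps every variable to a constant function λx̄.c_b solves all flex–flex equations. Hence σκ is a unifier whenever σ is a preunifier.
- **(H2)** Every closed unifier is an instance of a preunifier.

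For (H2), follow the bindings prescribed by the unifier. This terminates by Lemma 1, also in the presence of witnesses.

## 3. The calculus

### 3.1 First-order terms

The first-order sorts are the types, together with an *atom* sort that has a constant tt and no variables. Each symbol becomes a first-order function symbol taking all its arguments. Its result sort is its result type if that is an individual type, and the atom sort if that is o.

Thus the only first-order terms of higher type are variables. We read first-order terms as λ-terms in the obvious way, with tt as ⊤. Literals are equations and disequations of individual or atom sort.

To form *ground* terms, we add an *opaque constant* (P,Y) of each higher type τ for every set Y of closed terms of type τ and every P ∈ Y. These constants occur only in ground instances. The *erasure* |a| of a ground term a is the closed λ-term obtained by replacing each (P,Y) by P. Every closed term is an erasure. A ground substitution θ yields a closed substitution |θ|.

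A *term order* is a well-founded total order ≻ on ground terms that is compatible with contexts, has the subterm property, and has tt as its least element. Lexicographic path orders are examples. As usual, s ≈ t is compared as the multiset {s,t}, s ≉ t as {s,s,t,t}, and disjunctions as multisets of literals.

### 3.2 Sources and clauses

There are three kinds of *constraint*. Semantically, each is an equation.

- An *evaluation* y t̄ ▷ v has base type. The variable y is its *head*.
- An *attachment* F ↪ z has higher type, and z is a variable.
- A *pair* F ∼ G has higher type.

An expression C ‖ Γ means that the finite set of constraints Γ implies the *body* C. The calculus uses two kinds of such expressions.

- In a *source*, C is a higher-order clause and Γ contains no attachments. Some variables of individual type that do not occur in Γ are marked as *direct*.
- In a *clause*, C is a first-order clause that contains no head of an evaluation in Γ.

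The input clauses are sources with no constraints in which all individual variables are direct.

Each evaluation carries a *label* (S,y₀), which records the origin of its head. Here S is a source, and y₀ is a non-direct variable of S, of the same type as the head, that heads no evaluation of S. Substitutions and renamings do not act on labels.

A *selection function* selects any set of negative body literals in each clause. A *blocking function* may choose, in each clause, one evaluation whose right side is rigid. The clause is then *blocked* on that evaluation. Blocking is optional and lets a prover treat flex–rigid constraints eagerly.

### 3.3 Rules on sources

**Clausify.** A literal is *compound* if it has one of the forms below. If a source has compound literals, pick one. For each of its alternatives, derive the source in which the alternative replaces the literal.

| Literal | Alternatives, separated by semicolons |
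|---|---|
| ⊥⁺ | the empty disjunction |
| ⊥⁻ | none |
| (φ ⇒ ψ)⁺ | φ⁻ ∨ ψ⁺ |
| (φ ⇒ ψ)⁻ | φ⁺ ; ψ⁻ |
| (φ = ψ)⁺ at type o | φ⁻ ∨ ψ⁺ ; φ⁺ ∨ ψ⁻ |
| (φ = ψ)⁻ at type o | φ⁺ ∨ ψ⁺ ; φ⁻ ∨ ψ⁻ |
| (F = G)⁺ at a function type | (F u = G u)⁺ |
| (F = G)⁻ at a function type | (F d⟨F,G⟩ = G d⟨F,G⟩)⁻ |

The variable u is fresh. It is direct if it has individual type.

**Abstract.** A source S without compound literals yields a clause. Keep the constraints of S, and translate each term occurrence t to t° as follows.

- If t has higher type, t° is a fresh variable z. Add t ↪ z.
- If t is a direct variable, t° = t.
- If t is any other flex term of individual type, t° is a fresh variable x. Add t ▷ x.
- If t = f t₁ … tₙ has individual type and f is a symbol, t° = f(t₁°,…,tₙ°).

The literals (s = t)⁺ and (s = t)⁻ become s° ≈ t° and s° ≉ t°. For a symbol p, the literals (p t̄)⁺ and (p t̄)⁻ become p(t̄°) ≈ tt and p(t̄°) ≉ tt. The flex literals (y t̄)⁺ and (y t̄)⁻ are replaced by the constraints y t̄ ▷ ⊥ and y t̄ ▷ ⊤, respectively.

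A new evaluation with head y copies the label of an evaluation of S with head y, if there is one. Otherwise its label is (S,y).

### 3.4 First-order rules

The premises are unblocked clauses with disjoint variables, and ⋈ is ≈ or ≉.

**Sup.** From D ∨ l ≈ r ‖ Δ and C ∨ s[u] ⋈ t ‖ Γ derive

(D ∨ C ∨ s[r] ⋈ t ‖ Δ, Γ)σ,

where u is not a variable and σ = mgu(l,u).

**EqRes.** From C ∨ s ≉ t ‖ Γ derive (C ‖ Γ)σ, where σ = mgu(s,t).

**EqFact.** From C ∨ s′ ≈ t′ ∨ s ≈ t ‖ Γ derive

(C ∨ t ≉ t′ ∨ s ≈ t′ ‖ Γ)σ,

where σ = mgu(s,s′).

A literal is *eligible* if it is selected, or if nothing is selected and it is maximal. The usual conditions must hold in some ground instance of σ:

- In Sup, l ≻ r and s ≻ t. Both literals are eligible, and strictly maximal if positive.
- In EqRes, s ≉ t is eligible.
- In EqFact, s ≻ t and s ≈ t is eligible.

The unifiers are idempotent and involve only body variables. So they never instantiate the head of an evaluation.

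### 3.5 Rules on constraints

For a clause K with constraints Γ, let Φ(K) be the set of its evaluations. The *group* of a variable z consists of the terms attached to z. It also contains z itself if z occurs in Γ other than as the right side of an attachment. Let Π(K) consist of the pairs in Γ and all pairs of distinct members of a common group.

In the next two rules, K is an unblocked clause with empty body.

**Close.** If σ is a preunifier of Π(K) and all evaluations in Φ(K)σ are flex–flex, report a refutation.

**Ext.** For a nonempty subset Q = {F₁ ∼ G₁, …, Fₙ ∼ Gₙ} of Π(K), derive the source

(F₁ = G₁)⁻ ∨ … ∨ (Fₙ = Gₙ)⁻ ‖ Φ(K), Π(K) ∖ Q,

with no direct variables.

The last rule responds to *demands*. A demand is a triple (K,σ,e) with e ∈ Φ(K), arising in one of two ways.

- K is blocked on e, and σ is the identity.
- K is unblocked with empty body, σ is a preunifier of Π(K), and eσ is not flex–flex. For given K and σ, the prover chooses just one such e.

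Only bindings that could meet the demand are needed. An equation l ≈ r is *usable* if it occurs in a persistent (§3.6) unblocked clause without selected literals, and in some ground instance it is strictly maximal with l ≻ r. The *skeleton* sk(t) of a closed or first-order term replaces its outermost higher-type arguments by a constant ∗. Let →_E be rewriting with all ground instances of the rules sk(l) → sk(r) for usable equations l ≈ r.

A closed substitution ρ is *plausible* for an evaluation s ▷ v if its type is o or

sk(sρ) →_E\* sk(vρ).

A binding β is *viable* for a demand (K,σ,e) if some closed instance ρ of σ is plausible for all of Φ(K) and maps the head of e to a term with the same head as β.

**Inst.** Given a demand (K,σ,e), where e has label (S,y₀), derive the source S{y₀ ↦ β} for each viable β. The fresh variables of β are not direct.

A prover need not decide viability, because additional instances are sound. Let e be y t̄ ▷ v. The following simple test includes all viable bindings.

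- If σ instantiates y, the head of β must be that of yσ.
- Otherwise vσ is rigid. At an individual type, β must be a projection, imitate the head of vσ, or imitate a symbol f for which f(x̄) unifies with the left side of a usable equation. Indeed, a different head can become the head of vσ only by a rewrite step at the root.
- In the remaining case, at type o, all heads are allowed. This is primitive substitution.

### 3.6 Redundancy and fairness

An *instance* is a pair (K,θ) of a clause K = C ‖ Γ and a ground substitution θ. Its body is Cθ. Its *ground constraints* are:

- (ℓ, y|θ|, (y t̄)|θ|, v|θ|) for each evaluation y t̄ ▷ v with label ℓ;
- (F|θ|, zθ) for each attachment F ↪ z;
- (F|θ|, G|θ|) for each pair F ∼ G.

Ground attachments (P,(P,Y)) and ground pairs (P,P) are *trivial*.

A *rule* l → r consists of ground terms l ≻ r of the same individual or atom sort. It is compared with literals as l ≈ r, and it *applies* to the terms that contain l. A variable is *guarded* if it occurs in both C and Γ.

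The *footprint* of (K,θ) consists of:

- its nontrivial ground constraints;
- for each literal L of C and each guarded variable x in L, all rules smaller than Lθ that apply to xθ.

Order instances by their bodies, and break ties by a fixed well-founded order on clauses, as in [15].

A clause K is *redundant* with respect to a clause set N if the body of each instance (K,θ) follows in first-order logic from the bodies of smaller instances of clauses in N whose footprints are included in that of (K,θ).

Unconstrained clauses have empty footprints, so for them this is the standard criterion. Footprints do not grow when literals are removed or demodulated. This gives property 4. On first-order input, Abstract creates no constraints, which gives property 5.

A *derivation* is a sequence (𝒮ᵢ,Nᵢ) of sets of sources and clauses, starting with the input sources and no clauses. A step may add conclusions of the rules, or any other consequences of the input. It may delete clauses that are redundant with respect to the resulting clause set. Sources are never deleted.

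A clause is *persistent* if it belongs to every Nᵢ from some point on. It is *covered* if it belongs to some Nᵢ or is redundant with respect to some Nᵢ. A derivation is *fair* if, for every inference from its sources and persistent clauses:

- a resulting source is eventually added;
- a resulting clause is covered;
- an applicable Close step is eventually performed.

A derivation is a *refutation* if it performs Close. For enumerable input, fair derivations can be generated by dovetailing, using the test above and the usual approximations of the order conditions.

### 3.7 Examples

The first example is used in [1] to motivate fluid superposition. It consists of f a = c, where f a ≻ c, and

h (y b) (y a) ≠ h (g (f b)) (g c).

Abstract and EqRes give an empty body with the constraints y b ▷ g (f b) and y a ▷ g c. The only viable binding is λx. g (y₁ x).

The new source yields y₁ b ▷ f b and y₁ a ▷ c. Here the only viable binding is λx. f (y₂ x). Now Sup and EqRes yield y₂ b ▷ b and y₂ a ▷ a, for which only the projection is viable. The resulting ground clause is refuted by first-order superposition.

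The second example is Nummelin's, given in [1, §5] against replacing the extensionality axiom by abstraction:

h x = f x,  k h = k g,  k g ≠ k f.

The last two clauses become

k(z₁) ≈ k(z₂) ‖ h ↪ z₁, g ↪ z₂  and  k(z₃) ≉ k(z₄) ‖ g ↪ z₃, f ↪ z₄.

The term order cannot see the attached terms, so the equation can be used from right to left. Sup and EqRes give an empty body in which h and f share a group. Ext and Clausify give h d⟨h,f⟩ ≠ f d⟨h,f⟩. Then Abstract, Sup, EqRes and Close finish the refutation.

## 4. Soundness

Fix a Henkin model of the input, and interpret witnesses by δ. Clausify is sound by the choice of δ. Abstract produces an equivalent formula, Inst produces an instance, and the first-order rules are sound as usual.

Let K be a true clause with empty body. No valuation satisfies Φ(K) ∪ Π(K). Otherwise we could give each variable that occurs only as a right side of attachments the common value of its group. The resulting valuation would satisfy all constraints of K.

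Hence the conclusion of Ext is true. If Close applied, then σκ would unify Φ(K) ∪ Π(K) by (H1), which is impossible. So an input with a Henkin model has no refutation.

## 5. Completeness

Fix a fair derivation that is not a refutation. We construct a Henkin model of its input.

### 5.1 A first-order model for a given set of constraints

**Lemma 2.** *Let T be a set of ground constraints that contains the trivial ones. Suppose that no persistent clause that is blocked or has empty body has an instance with all its ground constraints in T. Then there is a convergent set R of rules with the following properties.*

*(a) Every rule of R is an instance of a usable equation.*

*(b) Call an instance* live *if its ground constraints lie in T and its footprint contains no rule of R. Every live instance of a covered clause has a body that is true in R.*

Truth in R means truth in the algebra of ground terms modulo R.

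*Proof.* We adapt the model construction of [9, 10]. By induction on ground bodies B, let R_B be the set of rules produced by bodies smaller than B. The body B = B₀ ∨ l ≈ r *produces* l → r if the following hold.

- B is the body of an instance of a persistent clause without selected literals. The ground constraints of this instance lie in T, and its footprint contains no rule of R_B.
- l ≻ r, the literal l ≈ r is strictly maximal, and l is R_B-irreducible.
- B is false in R_B, and B₀ is false in R_B ∪ {l → r}.

Let R be the set of all produced rules. Producing clauses are unblocked by hypothesis, so (a) holds. The construction has the usual properties.

- **(F1)** No left side in R is reducible by another rule of R. Hence R and every R_B are convergent.
- **(F2)** A rule of R that is smaller than some literal of B belongs to R_B. No rule of R_B exceeds the largest literal of B.
- **(F3)** If B is true in R_B or produces a rule, then B is true in R and in every R_{B′} with B′ ≻ B. If B produces a rule, then B₀ is false in all these systems.

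For (F3), note that rules outside R_B have left sides larger than every term in a negative literal of B. If B is productive, later rules have left sides larger than every term of B. By (F2), producing instances are live.

We show that *the body B of every live instance (K,θ) of a covered clause is true in R_B or productive*. Then (b) follows from (F3).

Take a minimal counterexample. If K were redundant with respect to some Nᵢ, then B would follow from the bodies of smaller live instances of covered clauses. If one of those bodies equals B, the claim holds for B by minimality. Otherwise all of them are true in R_B by minimality and (F3), and so is B. Hence K is persistent. By hypothesis it is unblocked and its body is nonempty.

We first observe:

(∗) *If x occurs in a body literal L of K, then no rule of R smaller than Lθ applies to xθ.*

For guarded x this is liveness. For unguarded x, such a rule lies in R_B by (F2). Rewriting xθ with it gives a smaller instance, which is live because its footprint has not grown. Its body is true in R_B by minimality and (F3). Then so is B, a contradiction.

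Choose a selected literal L of K if there is one, and otherwise a literal L with Lθ maximal. Write L as s ⋈ t with sθ ⪰ tθ. There are three cases.

1. L is negative and sθ = tθ. Then EqRes applies.
2. L is positive, and K has another literal s′ ≈ t′ such that s′θ = sθ and tθ ≈ t′θ is true in R_B. Then EqFact applies.
3. Otherwise, we claim that sθ is R_B-reducible. For negative L, this holds because sθ ≻ tθ and both sides have the same normal form. For positive L, the literal is strictly maximal because case 2 fails. If sθ were irreducible, adding sθ → tθ could make another literal of B true only as in case 2, so B would be productive.

In case 3, take a rule of R_B that applies to sθ. It is smaller than Lθ. For negative L this is immediate. For positive L it follows from (F2) and the falsity of Lθ. By (∗), the rule applies at a non-variable subterm u of s. So Sup applies, with the producing clause as left premise. Extend θ to that premise, so that the rule is lθ → rθ.

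In each case θ = σθ for the unifier σ, and the conclusion K′ is covered by fairness. The body of (K′,θ) is smaller than B. It is false in R_B, where in case 3 we use (F3). Its ground constraints are those of the premises. To contradict minimality, it remains to show that its footprint contains no rule of R.

A variable outside the literals involved in the inference is unaffected by σ. It contributes to the footprint only what it contributed in its premise. We check the other variables of K′.

*EqRes.* They occur in the negative literal L. Every rule that applies to their values is smaller than Lθ, so the values are irreducible by (∗).

*Sup.* A variable of uσ has a proper subterm of lθ as its value, which is irreducible by (F1). Any other variable is unaffected by σ, and is guarded in K′ only if it was guarded in its premise. If it comes from K, the literals containing it have not grown. If it is guarded and occurs in r, every rule that applies to its value is smaller than lθ ≈ rθ. That value is irreducible because the left premise is live.

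*EqFact.* A variable of the two factored literals whose value is smaller than sθ has an irreducible value by (∗). A variable of these literals with value sθ survives in K′ only if sσ is a variable. In that case s is a variable, and by (∗) no rule of R smaller than Lθ applies to sθ. This suffices, because no literal of the conclusion's instance exceeds Lθ.

Thus (K′,θ) is live. By minimality and (F3), its body is true in R_B, a contradiction. ∎

### 5.2 Choosing the constraints

A binding β is *done* for a label (S,y₀) if S{y₀ ↦ β}, for some choice of fresh variables, is a source of the derivation. A closed substitution ρ *admits* an evaluation with head y if

- ρ is plausible for it, and
- the binding with the same head as yρ is **not** done for its label.

This depends only on the corresponding ground constraint.

**Lemma 3.** *Let K be persistent, and let ρ admit all of Φ(K). Then K is unblocked. If K has empty body, then ρ does not unify Π(K).*

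*Proof.* There is no demand (K,σ,e) such that ρ is an instance of σ. Otherwise the binding that ρ prescribes for the head of e would be viable, and hence done by fairness.

In particular, K is unblocked. Suppose K has empty body and ρ unifies Π(K). By (H2), ρ is an instance of a preunifier σ. Since Close does not apply, some evaluation in Φ(K)σ is not flex–flex. This gives a demand of the excluded kind. ∎

A *conflict* is a pair (K,ρ), where K is a persistent clause with empty body and ρ admits all of Φ(K). Consider reflexive, symmetric relations A between closed terms of equal higher type. Call A *consistent* if no conflict satisfies Π(K)ρ ⊆ A.

The identity relation is consistent by Lemma 3. The union of a chain of consistent relations is consistent because each Π(K) is finite. By Zorn's lemma, **fix a maximal consistent relation A**.

A *clique* is a set of pairwise A-related terms. A closed term F *fits* the opaque constant (P,Y) if F = P, or if F ∈ Y and Y is a clique. Any two terms that fit the same constant are A-related.

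Let T consist of the admitted ground evaluations, the ground pairs in A, and the ground attachments (F,c) such that F fits c.

We check the hypothesis of Lemma 2. Let (K,θ) be an instance of a persistent clause with all its ground constraints in T. By Lemma 3, K is unblocked. Under |θ|, each member of the group of z fits zθ, so Π(K)|θ| ⊆ A. By consistency, the body of K is nonempty.

**Fix the rewrite system R given by Lemma 2.**

### 5.3 No source can fail

For each individual type ι, let D_ι be the set of R-irreducible ground terms of sort ι. Add a constant [a] : ι, called a *tag*, for each a ∈ D_ι. A *tagged term* is a closed λ-term that may contain tags.

Write s ⊑ s′ if s′ results from s by replacing some occurrences of tags [a] by |a|. Write |s| for the result of replacing all of them. Since tags have base type, these replacements commute with normalization. Hence F ⊑ F′ and u ⊑ u′ imply F u ⊑ F′ u′.

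Define a relation ⇓ between tagged terms and ground first-order terms inductively.

- [a] ⇓ a.
- If s has higher type, then s ⇓ c for every opaque constant c that |s| fits.
- If f s₁ … sₙ has individual type, f is a symbol, and sᵢ ⇓ aᵢ for all i, then f s₁ … sₙ ⇓ a, where a is the R-normal form of f(a₁,…,aₙ).

A term can have several values. Next, define inductively when a tagged literal *can fail*.

- At an individual type, (s = t)⁺ can fail if s ⇓ a and t ⇓ b for some a ≠ b. The literal (s = t)⁻ can fail if s and t have a common value.
- For a symbol p, the literal (p s̄)⁺ can fail if s̄ ⇓ ā for some ā with p(ā) ≈ tt false in R. The literal (p s̄)⁻ can fail if s̄ ⇓ ā for some ā with p(ā) ≈ tt true in R.
- A compound literal can fail if all literals of one of its alternatives can fail. In the alternative (F u = G u)⁺, we may take for u any tag if u has individual type, and any untagged closed term otherwise.

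The *rank* of a literal that can fail is the least height of a derivation of that fact.

**Lemma 4.**

*(a) If s ⊑ s′ and s ⇓ a, then s′ ⇓ a. If L ⊑ L′ and L can fail, then L′ can fail.*

*(b) If s has individual type and s ⇓ a, then sk(|s|) →_E\* sk(|a|).*

*Proof.* (a) We have |a| ⇓ a for every irreducible a of individual or higher sort. This follows by induction on a, since P fits (P,Y). The first claim now follows by induction on s.

The second follows by induction on rank. The literals L and L′ have the same head and sign, and their corresponding alternatives are related by ⊑.

(b) Use induction on s. By Lemma 2(a), every R-step gives an E-step between skeletons. ∎

**Lemma 5.** *Let S be a source of the derivation. Let ρ map its direct variables to tags and its other variables to untagged closed terms. Suppose ρ admits the evaluations of S and maps its pairs into A. Then some literal of Sρ cannot fail.*

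*Proof.* Suppose otherwise. Choose a counterexample that minimizes first the multiset of ranks of the literals of Sρ, and then the total size of the values of the non-direct variables of S.

If S had a compound literal, one conclusion of Clausify would give a counterexample with a smaller multiset of ranks. So Abstract applies to S. Its conclusion K is covered.

No label (S,y) has the binding β of yρ done. Otherwise S{y ↦ β} would be a source. By Lemma 1, it would give a counterexample with the same instantiated literals and constraints but smaller total size.

We now define an instance (K,θ).

- If x is direct and xρ = [a], put xθ = a.
- If y is a non-direct variable of S, choose yθ with erasure yρ.
- Each fresh variable of K stands for an occurrence of a term t in a literal L of S. Give it the value that the derivation of "Lρ can fail" assigns to this occurrence of tρ.

Then t|θ| = |tρ| for all terms t of S. By induction on t, the term t°θ normalizes to the value assigned to the occurrence tρ. Hence the body of (K,θ) is false in R.

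We show that this instance is live. The constraints inherited from S lie in T by assumption. The new attachments lie in T by the definition of ⇓. The substitution |θ| is plausible for the new evaluations, by Lemma 4(b) or because their type is o.

Consider the binding of yρ for a new evaluation with head y. If the label is (S,y), we showed above that this binding is not done. If the label was copied, the binding is not done because ρ admits an evaluation of S with the same head and label. So the new evaluations lie in T as well.

Finally, all body variables have R-irreducible values, so the footprint contains no rule of R. Thus (K,θ) is live, which contradicts Lemma 2(b). ∎

**Lemma 6.** *Let F and G be untagged closed terms of the same higher type. If both (F = G)⁻ and (G = F)⁻ can fail, then (F,G) ∈ A.*

*Proof.* Suppose (F,G) ∉ A. By maximality, there is a conflict (K,ρ) with

Π(K)ρ ⊆ A ∪ {(F,G), (G,F)}.

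Let Q consist of the pairs of Π(K) whose ρ-instances lie outside A. It is nonempty because A is consistent. By Lemma 3, K is unblocked, so the conclusion of Ext for K and Q is a source of the derivation.

This source has no direct variables. The substitution ρ admits its evaluations and maps its pairs into A. Under ρ, each of its literals is (F = G)⁻ or (G = F)⁻. This contradicts Lemma 5. ∎

### 5.4 The Henkin model

By induction on types, we define domains D_τ and a relation s ⊩ a, read "a is a possible value of the tagged term s".

- At an individual type, D_ι is as above, and s ⊩ a means s ⇓ a.
- D_o = {0,1}. We put φ ⊩ 0 if φ⁺ can fail, and φ ⊩ 1 if φ⁻ can fail.
- For a function f : D_τ → D_υ, we put F ⊩ f if u ⊩ a implies F u ⊩ f(a). The domain D_{τ→υ} consists of those f with F ⊩ f for some F.

By Lemma 4(a) and induction on types, s ⊑ s′ and s ⊩ a imply s′ ⊩ a. Every domain element is a possible value of some term, since [a] ⊩ a, ⊥ ⊩ 0 and ⊤ ⊩ 1. Hence, for each element a of higher type, the set

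Y_a = {F : F is an untagged closed term and F ⊩ a}

is nonempty. It contains |s| whenever s ⊩ a.

**Lemma 7.** *For every type τ:*

*(a) Let s, t : τ with s ⊩ a and t ⊩ b. If a = b, then (s = t) ⊩ 1. If a ≠ b, then (s = t) ⊩ 0.*

*(b) If τ is higher and a ∈ D_τ, then Y_a is a clique.*

*(c) Every uninterpreted constant of type τ, and every witness d⟨F,G⟩ : τ with tagged parameters, has a possible value.*

*Proof.* We use simultaneous induction on τ.

(a) At base types, this follows directly from the definition of failure and the table of alternatives. Let τ = τ₁ → τ₂.

Suppose a = b. By (c) for τ₁, the witness w = d⟨s,t⟩ has a possible value c. Then s w ⊩ a(c) and t w ⊩ a(c). By (a) for τ₂, the literal (s w = t w)⁻ can fail, and hence so can (s = t)⁻.

Suppose a ≠ b. Choose c with a(c) ≠ b(c). Let u = [c] if τ₁ is an individual type, and take u ∈ Y_c otherwise. By (a) for τ₂, the literal (s u = t u)⁺ can fail, and hence so can (s = t)⁺.

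(b) Let F, G ∈ Y_a. By (a), both (F = G)⁻ and (G = F)⁻ can fail. Apply Lemma 6.

(c) Let h be the constant or witness, with argument types τ₁,…,τₙ, not counting parameters. For a ∈ D_{τᵢ}, put â = a if τᵢ is an individual type. Otherwise put â = (P_a,Y_a), for a fixed choice of P_a ∈ Y_a. By (b) for τᵢ,

s ⊩ a implies s ⇓ â.

For a₁,…,aₙ in the argument domains, form the ground term h(â₁,…,âₙ). If h = d⟨F,G⟩, supply (|F|,{|F|}) and (|G|,{|G|}) as the first two arguments.

If the result type is an individual type, let g(a₁)…(aₙ) be the R-normal form of this ground term. If it is o, let g(a₁)…(aₙ) be the truth value in R of the equation between this term and tt. In both cases, sᵢ ⊩ aᵢ for all i implies

h s₁ … sₙ ⊩ g(a₁)…(aₙ).

By downward induction on k, we get h s₁ … s_k ⊩ g(a₁)…(a_k) whenever sᵢ ⊩ aᵢ for all i ≤ k. In particular, these partial applications of g belong to the domains, and h ⊩ g. ∎

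Every type has a closed witness, so all domains are nonempty. Interpret each uninterpreted constant by one of its possible values.

The standard meanings of the logical constants are also possible values of those constants. For equality this is Lemma 7(a). For ⊥ and ⇒ it follows from the table of alternatives.

**Lemma 8.** *Let t be a term without witnesses or tags. Let ξ be a valuation, and let ρ be a substitution with xρ ⊩ ξ(x) for all free variables x of t. Then the denotation ⟦t⟧ξ exists, and tρ ⊩ ⟦t⟧ξ.*

*Proof.* This is the fundamental lemma of logical relations, as in [8]. We use induction on t. The cases of variables, constants and applications are immediate.

Let t = λx.s. Whenever u ⊩ a, the induction hypothesis gives

(tρ) u = s(ρ[x ↦ u]) ⊩ ⟦s⟧ξ[x ↦ a].

Every a has such a u. So the function a ↦ ⟦s⟧ξ[x ↦ a] is total and is a possible value of tρ. It therefore belongs to the domain. ∎

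For every valuation ξ there is a suitable ρ. Map each individual variable x to the tag [ξ(x)], and each other variable y to a member of Y_{ξ(y)}. By Lemma 8, we have constructed a Henkin model.

Suppose an input clause S were false under some ξ. For the corresponding ρ, every literal of Sρ could fail, by Lemma 8. But S has no constraints, and its direct variables are exactly its individual variables. This contradicts Lemma 5.

So the input has a Henkin model. Together with Section 4, this proves the theorem. ∎

## 6. Scope and limits

**Redundancy must be judged on the abstracted body.** Consider the unsatisfiable set

p f,  ¬p h,  p g ∨ f x = g x,  ¬p g ∨ h x = g x.

Use no selection, and a lexicographic path order with f > h > g above all other symbols. The first two clauses lead, by Ext, to a disequation between f and h applied to a witness. Two Sup steps then give a clause that contains

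p(z) ≈ tt ∨ p(z′) ≉ tt,

with g attached to both z and z′. Substituting the attachments back would make this clause a tautology. Deleting it would leave no further nonredundant inference. Our criterion keeps it, because the two occurrences of g may take different values.

**What is not claimed.** The calculus has not been implemented, and the theorem makes no claim about running time. Its costs are as follows.

- Inst restarts from a source, so first-order work may be repeated. A prover may add further instances, such as complete unifiers, without affecting the theorem.
- Individual variables in a conclusion of Ext are treated like applied variables.
- Rewriting under binders is not available as a simplification.
- Predicate variables still require primitive substitution, though only in response to a demand.
- The logic is monomorphic. A polymorphic problem is covered through its countable set of monomorphic instances.
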